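\documentclass[12pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defin}{Definition}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\g{\mathfrak{g}}
\def\gs{\mathfrak{g}\oplus\mathfrak{g}}
\def\DG{G\times G}
\def\Oc{\mathcal{O}}
\def\phi{\varphi}
\def\End{\mathrm{End}}
\def\ov{\overline}

\title{The adjunction formula for reductive groups via Morse theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\small Kiritchenko's adjunction formula expresses the Euler characteristic of a
generic complete intersection in a complex reductive group through the Chern
classes of the group. I give a short proof that counts the critical points of a
distance function. It works on singular compactifications, and needs neither
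regular compactifications nor logarithmic tangent bundles.}

\section{Introduction and main results}

Throughout, $G$ is a connected reductive group over $\C$, of dimension $n$ and
rank $k$, with Lie algebra $\g$. A faithful representation $\pi:G\to GL(V)$ places
$G$ inside the vector space $\End(V)$, and the preimage in $G$ of an affine
hyperplane is called a {\em hyperplane section}. This paper is about the Euler
characteristic of an intersection of several such hypersurfaces.

For a torus, the answer is due to Bernstein, Khovanskii and Kouchnirenko
(see \cite{Khov}), and it involves only the intersection indices of hyperplane
sections. Kaveh \cite{Kaveh} showed that the same expression fails already for
$SL_2(\C)$. The missing terms were found by Kiritchenko \cite{Kir}. Each pair
$v=(A,B)\in\gs$ gives a vector field $v(g)=Ag-gB$ on $G$. For $0\le j\le n$, choose
generic pairs $v_0,\ldots,v_{n-j}$ and put
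$$S_j=\{g\in G:\ v_0(g),\ldots,v_{n-j}(g)\mbox{ are linearly dependent}\}.$$
Thus $S_0=G$. The class of $S_j$ in the ring of conditions of $G$
(see Section \ref{s.comp}) is the $j$-th {\em Chern class} of $G$.

\begin{thm}[\cite{Kir}, Theorem 1.1]\label{main}
For every generic collection $H_1,\ldots,H_m$ of hyperplane sections associated
with faithful representations $\pi_1,\ldots,\pi_m$ of $G$,
$$\chi(H_1\cap\ldots\cap H_m)=
\Big[(1+S_1+\ldots+S_{n-k})\prod_{i=1}^m\frac{H_i}{1+H_i}\Big]_n,$$
where $[\ \cdot\ ]_n$ is the component of degree $n$ in the ring of conditions.
\end{thm}

The word ``generic'' is explained in Definition \ref{generic}. It covers every
collection that is generic in the sense of \cite{Kir}.

The proof in \cite{Kir} follows Khovanskii's proof for the torus. It takes place on
a regular compactification, which is smooth and has a boundary with normal crossings.
It combines Brion's description of the logarithmic tangent bundle \cite{Brion90},
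an exact sequence of Ehlers \cite{Ehlers}, and inclusion--exclusion over the
boundary strata. The shortest variant I know replaces the last two steps by
Norimatsu's logarithmic formula \cite{Nor}; compare \cite[Subsection 1.3]{Brion09}
and \cite[Introduction]{BJ}. In both versions, the result is carried to the ring of
conditions by the comparison theorem of De Concini and Procesi \cite{CP}. To apply
either version to general hyperplanes, one must also construct a regular
compactification suited to the $\pi_i$. This takes the theory of wonderful or
toroidal embeddings and a toric resolution of singularities.

The proof below uses none of these results. The tangent bundle of the complete
intersection $C$ extends to a vector bundle $E$ on its closure in an easily
constructed, possibly singular, compactification. The gradient of a distance
function on $C$, after rescaling, extends to a section of $E$. The main observation
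is that this section has no zeros at infinity. Indeed, each point at infinity is
reached along a one-parameter subgroup, and the pairing of the section with the
generator of that subgroup is, up to sign, the order of a pole. So the top Chern
number of $E$ counts critical points with signs, and by Morse theory this count is
$\chi(C)$. Besides Morse theory, the tools are the Cartan decomposition, the
theorems of Bertini and Kleiman, and basic properties of Chern classes. No result of
\cite{Kir} is assumed.

Several ideas come from earlier work. The map to a Grassmannian in Section
\ref{s.chern} is Demazure's, and its quotient bundle is central to
\cite{Brion90,Kir}. The dimension count in Lemma \ref{vanish} is Kiritchenko's, and
the use of Kleiman's theorem orbit by orbit goes back to \cite{CP}. Lemma
\ref{limit} is well known; its proof follows Richardson's proof of the
Hilbert--Mumford criterion (see \cite{Birkes}). The distance function is that of
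Andreotti and Frankel \cite{AF}. MacPherson \cite{Mac} lifted its differential to
the Nash blow-up in order to define the Euler obstruction (see \cite{STV} for a
global version), and Section \ref{s.proof} adapts this device to a group action.
Kaveh \cite{Kaveh} had already applied Morse theory, with linear functions, to
hyperplane sections of groups.

Section \ref{s.comp} contains definitions and standard tools. Sections
\ref{s.chern} and \ref{s.proof} show that the right and the left side of the formula,
respectively, equal the same Chern number. I treat only groups, and leave aside the
extension to spherical spaces outlined in \cite[Section 5]{Kir}.

Fix an embedding of $G$ as a closed subgroup of some $SL(W)$. Then $G$ is closed in
$\End(W)$, and expressions such as $Ag$ are products of matrices. Fix also a
Hermitian product $\langle\ ,\ \rangle$ on $\End(W)$, linear in the first argument.
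Varieties are reduced, but may be reducible or singular. A set said to have a given
dimension is allowed to be empty.

\section{Equivariant compactifications and generic collections}\label{s.comp}

This section first recalls two textbook theorems and the ring of conditions. It then
proves the one fact about compactifications that I need, and defines generic
collections.

\paragraph{Transversality and zeros of sections.}

\begin{thm}[Bertini, Kleiman \cite{Kleiman}]\label{BK}
1) If a finite-dimensional space of algebraic sections spans every fiber of a vector
bundle on a smooth variety, then its generic element is transverse to the zero section.

2) Let $M$ be a homogeneous space of a connected algebraic group, $P\to M$ a morphism
from a smooth variety, and $Z\subset M$ a locally closed subvariety. Let $\gamma$ be a
generic element of the group. If $Z$ is smooth, then $P\to M$ is transverse to
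$\gamma Z$. If $\dim P+\dim Z<\dim M$, then the image of $P$ misses $\gamma Z$.
\end{thm}

A compact variety $Y$ of pure dimension $d$ has a fundamental class
$[Y]\in H_{2d}(Y)$. Evaluation on this class is denoted by $\int_Y$.

\begin{thm}\label{zeros}
Let $s$ be a section of an algebraic vector bundle $F$ of rank $r$ on $Y$, and let
$Z$ be its zero set.

1) Suppose that $s$ is algebraic, and that a dense subset of $Z$ consists of smooth
points of $Y$ at which $s$ is transverse to the zero section. Then
$c_r(F)\cap[Y]=[Z]$.

2) Suppose that $s$ is continuous, $r=d$, and $Z$ is a finite set of smooth points of
$Y$. Then $\int_Yc_d(F)$ is the sum of the indices of the zeros of $s$.
\end{thm}

For the first part, see \cite[Sections 14.1 and 19.1]{Fulton}. The second is the usual
property of the Euler class: pull the Thom class back to $H^{2d}(Y,Y\setminus Z)$ and
excise the complement of small balls around $Z$. The singularities of $Y$ play no role.

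\paragraph{The ring of conditions.}
The group $\DG$ acts on $G$ by $(g_1,g_2)g=g_1gg_2^{-1}$. For subvarieties
$Z_1,Z_2\subset G$ of complementary dimensions, the {\em intersection index}
$(Z_1,Z_2)$ is the number of points of $Z_1\cap\gamma Z_2$ for generic
$\gamma\in\DG$. The {\em ring of conditions} \cite{CP} consists of cycles on $G$, two
cycles being identified when all their intersection indices agree. It is graded by
codimension, and one multiplies by intersecting with a generic translate. So the
monomials of degree $n$ in Theorem \ref{main} are the integers
\begin{equation}\label{monomial}
S_jH_{i_1}\cdots H_{i_r}=(S_j,\ \gamma_1H_{i_1}\cap\ldots\cap\gamma_rH_{i_r}),
\qquad r=n-j,
\end{equation}
where $\gamma_1,\ldots,\gamma_r$ are generic. Nothing else about this ring will be used.

\paragraph{Points at infinity.}
A {\em compactification} of $G$ will mean a compact irreducible $\DG$-variety $X$ that
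contains $G$ as an open orbit. It need not be smooth or normal.

\begin{lemma}\label{limit}
Every point of a compactification $X$ has the form $\lim_{t\to0}\lambda(t)g$, where
$g\in G$ and $\lambda:\C^*\to G$ is an algebraic homomorphism. The number of orbits
in $X$ is finite.
\end{lemma}

\begin{proof}
Use the Cartan decomposition $G=KTK$, where $K$ is a maximal compact subgroup and
$T\simeq(\C^*)^k$ is a suitable maximal torus \cite[Theorem 7.39]{Knapp}. The set
$K\ov TK\subset X$ is compact and contains $G$, so it equals $X$. Write a given point as
$k_1yk_2$ with $y\in\ov T$. A branch of an algebraic curve in $\ov T$ through $y$ gives an
arc $c(t)\in T$ that tends to $y$ as $t\to0$ and whose coordinates are meromorphic at $0$.
Factoring a power of $t$ out of each coordinate, we get $c(t)=\mu(t)u(t)$, where
$\mu:\C^*\to T$ is a homomorphism and $u(t)\to u_0\in T$. Hence $y=\lim\mu(t)u_0$. Take
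$\lambda=k_1\mu k_1^{-1}$ and $g=k_1u_0k_2$.

Each orbit thus contains one of the countably many points $\lim\mu(t)$. A complex variety
is not a countable union of subvarieties of smaller dimension. So every irreducible closed
invariant subset of $X$ has an open orbit, and finiteness follows by induction on its dimension.
\end{proof}

\paragraph{Generic collections.}

\begin{defin}\label{generic}
Effective Cartier divisors $D_1,\ldots,D_m$ on a compactification $X$ form a
{\em transverse} collection if, at each $x\in X$, the local equations of those $D_i$ that
contain $x$ have linearly independent differentials along the orbit of $x$. Hypersurfaces
$H_1,\ldots,H_m\subset G$ form a {\em generic} collection if $H_i=D_i\cap G$ for a
transverse collection on some compactification.
\end{defin}

The definition in \cite[Subsection 4.3]{Kir} is the case where $X$ is regular and
$D_i=\ov H_i$. Definition \ref{generic} holds for all collections of hyperplanes in a dense
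open set. To see this, let $X$ be the closure of $G$ in
$$\P(\End(W)\oplus\C)\times\prod_{i=1}^m\P(\End(V_i)\oplus\C),$$
where $V_i$ is the space of $\pi_i$, and apply Theorem \ref{BK}(1) to each subcollection on
each of the finitely many orbits.

\begin{example}\em
The group $SL(W)$ has the compactification $\{\det p=z^{\dim W}\}$ in
$\P(\End(W)\oplus\C)$, which is singular if $\dim W\ge3$. At a point $[p:z]$ of the divisor
${\rm tr}\,p=0$, the matrix $p$ is not scalar, so ${\rm tr}(Ap)\ne0$ for some traceless $A$.
Hence the hyperplane section ${\rm tr}\,g=0$ is generic.
\end{example}

For a transverse collection, put
$$h_i=c_1(\Oc(D_i)),\qquad N=\bigoplus_{i=1}^m\Oc(D_i),\qquad
Y=\bigcap_{i=1}^mD_i,\qquad C=Y\cap G.$$
Then $C$ is smooth of pure dimension $n-m$.

\begin{lemma}\label{closure}
We have $Y=\ov C$ and $[Y]=h_1\cdots h_m\cap[X]$.
\end{lemma}

\begin{proof}
Locally $Y$ is given by $m$ equations, so its components have dimension at least $n-m$. It
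meets an orbit $O\ne G$ in dimension $\dim O-m<n-m$. Hence $C$ is dense in $Y$. Now apply
Theorem \ref{zeros}(1) to the canonical section of $N$.
\end{proof}

\section{Chern classes of reductive groups}\label{s.chern}

In this section, I express the intersection indices of the $S_j$ through the Chern classes
of a vector bundle.

\paragraph{The quotient bundle.}
For $g\in G$, let $\Lambda_g\subset\gs$ be the $n$-dimensional kernel of the surjection
$v\mapsto v(g)\in T_gG$. Call a compactification $X$ {\em adapted} if both equivariant maps
$$g\mapsto\Lambda_g\in{\rm Gr}(n,\gs),\qquad g\mapsto[g:1]\in\P(\End(W)\oplus\C)$$
extend to morphisms on $X$. Any $X$ can be made adapted: replace it by the closure of the
graph of this pair of maps. A transverse collection pulls back to a transverse collection,
since each orbit of the new compactification maps submersively onto an orbit of the old one.
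From now on, $X$ is adapted.

Let $Q$ be the vector bundle on $X$ with fibers $Q_x=(\gs)/\Lambda_x$. Its restriction to $G$
is the tangent bundle of $G$.

\paragraph{Intersection indices.}

\begin{prop}\label{index}
For $(v_0,\ldots,v_{n-j})$ in a dense open set, $S_j$ has pure codimension $j$, and every
closed subvariety $Z\subset G$ of pure dimension $j$ satisfies
$$(S_j,Z)=\int_{\ov Z}c_j(Q).$$
In particular, the class of a generic $S_j$ in the ring of conditions is well defined.
\end{prop}

\begin{proof}
Put $r=n-j$, and let $t_0,\ldots,t_r$ be homogeneous coordinates on $\P^r$. Consider the
section $\sigma=t_0v_0+\ldots+t_rv_r$ of $Q\otimes\Oc(1)$ on $X\times\P^r$. Sections of this
form span every fiber. Hence, for generic $v_0,\ldots,v_r$ and every orbit $O$, the
restriction of $\sigma$ to $O\times\P^r$ vanishes transversally along a smooth variety
$\Sigma_O$ of dimension $\dim O-j$. The image of $\Sigma_G$ in $G$ is $S_j$. So the components
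of $S_j$ have codimension at least $j$. They have codimension at most $j$ because $S_j$ is
the locus where an $n\times(n-j+1)$ matrix drops rank.

Replace $Z$ by a generic translate. This does not change the homology class of $\ov Z$, since
$\DG$ is connected. Let $Z^\circ$ be the smooth locus of $Z$, and apply Theorem \ref{BK}(2) to
each of the maps $\Sigma_O\to O$. Their images miss $\ov Z\setminus Z^\circ$, which has
dimension less than $j$, and $\Sigma_G\to G$ is transverse to $Z^\circ$. So the zeros of
$\sigma$ on the $n$-dimensional variety $\ov Z\times\P^r$ lie in $Z^\circ\times\P^r$, are
transverse, and are finite in number.

The zeros over a point $g\in S_j\cap Z$ form the projective space of linear relations among
$v_0(g),\ldots,v_r(g)$. Being finite, this space is a single point. Theorem \ref{zeros}(1) now gives
$$\#(S_j\cap Z)=\int_{\ov Z\times\P^r}c_n(Q\otimes\Oc(1))
=\int_{\ov Z\times\P^r}\sum_{l=0}^nc_l(Q)\,c_1(\Oc(1))^{n-l}=\int_{\ov Z}c_j(Q).$$
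\end{proof}

\begin{cor}\label{numbers}
Let $D_1,\ldots,D_m$ be a transverse collection, and let $H_i=D_i\cap G$. For $j+r=n$ and any
indices $i_1,\ldots,i_r$, not necessarily distinct,
$$S_jH_{i_1}\cdots H_{i_r}=\int_Xc_j(Q)\,h_{i_1}\cdots h_{i_r}.$$
\end{cor}

\begin{proof}
By Theorem \ref{BK}(2), applied in each orbit, successively chosen generic translates
$\gamma_1D_{i_1},\ldots,\gamma_rD_{i_r}$ form a transverse collection. Their classes are
$h_{i_1},\ldots,h_{i_r}$, since $\DG$ is connected. By Lemma \ref{closure}, their intersection
$Z$ in $G$ satisfies $[\ov Z]=h_{i_1}\cdots h_{i_r}\cap[X]$. Now use (\ref{monomial}) and
Proposition \ref{index}.
\end{proof}

\paragraph{Vanishing of the higher classes.}

\begin{lemma}\label{vanish}
For $j>n-k$, a generic $S_j$ is empty.
\end{lemma}

\begin{proof}
The pairs $v$ that vanish somewhere on $G$ form a cone, the image of the map
$G\times\g\to\gs$, $(g,B)\mapsto(gBg^{-1},B)$. The nonempty fibers of this map are cosets of
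centralizers of elements of $\g$, so they have dimension at least $k$. The closure of the cone
therefore has codimension at least $k$. As $n-j+1\le k$, no nontrivial linear combination of
generic $v_0,\ldots,v_{n-j}$ lies in it.
\end{proof}

\section{The distance function and proof of Theorem \ref{main}}\label{s.proof}

Let $H_1,\ldots,H_m$ be a generic collection, cut out by transverse divisors $D_1,\ldots,D_m$
on an adapted compactification $X$. I keep the notation $h_i$, $N$, $Y$, $C$ of Section
\ref{s.comp}, so that $C=H_1\cap\ldots\cap H_m$.

\subsection{Extending the tangent bundle}

The following observation will be used twice.

\begin{quote}
$(*)$ Let $\ell_x$ be a linear functional on $\gs$ that depends continuously on a point $x$ of
an open set $U\subset X$. If $\ell_x$ vanishes on $\Lambda_x$ for all $x\in U\cap G$, then by
density it does so for all $x\in U$. Hence $\ell$ is a section of $Q^*$ over $U$.
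\end{quote}

For a regular function $f$ on an open subset of $X$ and $v\in\gs$, the derivative
$(vf)(x)=\frac{d}{dt}\big|_{t=0}f(e^{tv}x)$ is again regular. By $(*)$, the functionals
$v\mapsto(vf)(x)$ form a section of $Q^*$. Local equations $f_i$ of the $D_i$ therefore define
a map of vector bundles
$$Q|_Y\to N|_Y,\qquad v\mapsto(vf_1,\ldots,vf_m).$$
It is globally defined, because $v(uf_i)=u\cdot vf_i$ on $Y$ for any unit $u$. It is
surjective by Definition \ref{generic}, because $\gs$ maps onto the tangent space of each
orbit. Its kernel $E$ is thus a vector bundle of rank $n-m$ on $Y$. We have $E|_C=TC$, and the
Whitney formula gives
\begin{equation}\label{whitney}
c(E)=c(Q)\prod_{i=1}^m(1+h_i)^{-1}\Big|_Y.
\end{equation}
If the flow $e^{tv}$ fixes a point $x\in Y$, then all $(vf_i)(x)$ vanish, so the class of $v$
in $Q_x$ belongs to $E_x$.

\subsection{Counting critical points}

I use two facts from Morse theory \cite[Theorems 6.6 and 3.5]{Milnor}. Let $M$ be a
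submanifold of a Euclidean space that is closed as a subset. First, for almost every point $a$
of the space, the function $\|x-a\|^2$ on $M$ has only nondegenerate critical points. Second,
$M$ is then homotopy equivalent to a cell complex with one cell of dimension $\nu$ for each
critical point of Morse index $\nu$.

\begin{prop}\label{euler}
$\displaystyle\chi(C)=\int_Yc(E)$.
\end{prop}

\begin{proof}
Since $C$ is closed in $\End(W)$, we can choose $a\in\End(W)$ so that $\phi(g)=\|g-a\|^2$ is a
Morse function on $C$. For a point $x\in X$ with image $[p:z]\in\P(\End(W)\oplus\C)$, put
$$\omega_x(A,B)=\frac{\langle Ap-pB,\ p-za\rangle}{\|p\|^2+|z|^2}.$$
This expression is unchanged when $(p,z)$ is rescaled, and it is continuous in $x$. At a point
$g\in G$ it reads $\omega_g(v)=\langle v(g),g-a\rangle/(\|g\|^2+1)$. By $(*)$, $\omega$ is a
continuous section of $Q^*$. On $E|_C=TC$ we have
\begin{equation}\label{gradient}
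{\rm Re}\,\omega=\frac{d\phi}{2(\|g\|^2+1)}.
\end{equation}

Now let $x\in Y\setminus C$. By Lemma \ref{limit}, $x=\lim_{t\to0}\lambda(t)g$ for some
$\lambda$ and $g$. The matrix $\lambda(t)g$ is a Laurent polynomial in $t$, so
$$\lambda(t)g=t^{-q}\big(p+O(t)\big),\qquad p\ne0.$$
Here $q>0$, for otherwise the limit would exist in $\End(W)$ and $x$ would lie in the closed
subset $G$. The image of $x$ is therefore $[p:0]$. Letting $t\to0$ in the identity
$\lambda(\tau)\lambda(t)g=\lambda(\tau t)g$, we find that $\lambda(\tau)x=x$ and
$\lambda(\tau)p=\tau^{-q}p$. Put $A=\lambda'(1)$. The first equality shows that $(A,0)$ gives a
vector in $E_x$. The second gives $Ap=-qp$, whence
\begin{equation}\label{weight}
\omega_x(A,0)=\frac{\langle Ap,p\rangle}{\|p\|^2}=-q\ne0.
\end{equation}

A Hermitian product on $\gs$ induces a continuous metric on $Q$, hence on $E$, and this metric
is smooth over $C$. Let $s$ be the section of $E$ dual to ${\rm Re}\,\omega$ under the real
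part of the metric. By (\ref{weight}), $s$ has no zeros on $Y\setminus C$. By
(\ref{gradient}), on $C$ it is a positive multiple of the gradient of $\phi$. So the zeros of
$s$ are exactly the critical points of $\phi$. They form a discrete closed subset of the
compact space $Y$, and hence are finite in number. At a critical point $g$ of Morse index
$\nu(g)$, the gradient has index $(-1)^{\nu(g)}$. Theorem \ref{zeros}(2) and Morse theory give
$$\int_Yc(E)=\sum_{d\phi(g)=0}(-1)^{\nu(g)}=\chi(C).$$
\end{proof}

\paragraph{Proof of Theorem \ref{main}.}
By Proposition \ref{euler}, formula (\ref{whitney}) and Lemma \ref{closure},
$$\chi(C)=\int_Yc(Q)\prod_{i=1}^m\frac1{1+h_i}=\int_Xc(Q)\prod_{i=1}^m\frac{h_i}{1+h_i}.$$
If $C$ is empty, all three terms are zero by the same lemma. Corollary \ref{numbers}, applied
to each monomial of degree $n$, replaces $c_j(Q)$ by $S_j$ and $h_i$ by $H_i$. By Lemma
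\ref{vanish}, the terms with $j>n-k$ drop out. \qed

\begin{remark}\em
For $a=0$, the section $\omega$ is essentially the moment map of $\P(\End(W)\oplus\C)$, and
(\ref{weight}) is the familiar relation between a moment map and a Hilbert--Mumford weight.
When $X$ is regular, $E$ is the logarithmic tangent bundle of $Y$, and Proposition \ref{euler}
recovers the logarithmic Gauss--Bonnet formula for $C$. When $G$ is a torus, $\Lambda_g$ is
constant and $Q$ is trivial, so we obtain the formula of \cite{Khov}, in terms of intersection
indices, without a toric resolution.
\end{remark}

\end{document}
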